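\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\BL}{\mathbb L}
\newcommand{\BT}{\mathbb T}
\newcommand{\HH}{\mathrm H}
\newcommand{\DD}{\mathbf D}
\newcommand{\QQ}{\boldsymbol Q}
\newcommand{\FF}{\boldsymbol F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\RQuot}{\mathbf{R}Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
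\DeclareMathOperator{\RlHom}{\mathbf{R}\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions*}{Conventions}

\title[Derived hyperquot spaces and hidden smoothness]{Derived hyperquot spaces of separated morphisms and the range of hidden smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

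\begin{document}

\begin{abstract}
We construct a derived hyperquot space for every separated morphism of derived algebraic stacks and every connective quasicoherent complex, with no finiteness, flatness or perfectness assumption and in any characteristic. We compute its cotangent complex and obtain an obstruction theory on the classical hyperquot space. This extends the theorem of Monavari--Pavia--Ricolfi for perfect sheaves on projective schemes, and corrects it in the singular case. For a coherent sheaf on a proper scheme over an algebraically closed field, we then determine the exact amplitude of the cotangent complex. In particular, we find all cases in which the derived hyperquot space is locally of finite presentation, and all cases in which its obstruction theory is perfect.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X\to S$ be a separated morphism, $\CE$ a quasicoherent sheaf on $X$, and $l$ a positive integer. The \emph{hyperquot space} $\Quot^{[l]}_{X/S}(\CE)$ parametrises flat, properly supported families of flags
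\[
\CE\onto\CT_1\onto\cdots\onto\CT_l .
\]
By work of Hall and Rydh \cite{HR,Rydh23}, it exists without any further assumption.

Derived enhancements have been constructed in much narrower settings. The case of a smooth variety in characteristic $0$ with $l=1$ is treated in \cite{CFK,BKS,Adhikari}. Monavari--Pavia--Ricolfi \cite{MPR} allow any $l$, a projective scheme $X$ over an algebraically closed field $\Bbbk$ of characteristic $0$, and a \emph{perfect} coherent sheaf $\CE$. They also sketch variants for quasiprojective schemes and over G-rings.

The functor of \cite{MPR} parametrises flags of perfect complexes. But a quotient of a perfect sheaf need not be perfect, as $\OO_X\onto\Bbbk(x)$ shows when $x$ is a singular point. Step~I in the proof of \cite[Thm.~A]{MPR} overlooks this, and that functor enhances the whole hyperquot scheme only if $X$ is smooth along $\Supp\CE$ (see Theorem~\ref{E}).

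Two questions arise. Does a derived hyperquot space exist in the full generality of the classical one? And when does it satisfy \emph{hidden smoothness}, that is, when is its cotangent complex perfect? We answer both.

\subsection{Main results}
Let $f\colon X\to S$ be a separated morphism of derived algebraic stacks and $\CE$ a connective quasicoherent complex on $X$. The \emph{derived hyperquot functor}
\[
\QQ=\RQuot^{[l]}_{X/S}(\CE)
\]
sends a derived affine scheme $\Spec A\to S$ to the space of flags of surjections $\CE_A\to\CT_1\to\dots\to\CT_l$ on $X_A$ in which each $\CT_i$ is a \emph{proper family}. This means that $\CT_i$ is $A$-flat and that its restriction over $\HH^0(A)$ satisfies the finiteness and support conditions of the classical Quot functor (Definition~\ref{def:proper}).

\subsubsection{Derived enhancement}
Separatedness is the only hypothesis needed for representability.

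\begin{thm}[Theorem~\ref{thm:rep} and Proposition~\ref{prop:finite}]\label{A}
Let $f\colon X\to S$ be a separated morphism of derived algebraic stacks, $\CE$ a connective quasicoherent complex on $X$, and $l$ a positive integer. Then $\QQ\to S$ is representable by separated derived algebraic spaces, and
\[
t_0\QQ\simeq\Quot^{[l]}_{t_0X/t_0S}(\CH^0(\CE)).
\]
If $f$ is locally almost of finite presentation and $\CE$ is almost perfect, then $\QQ\to S$ is locally almost of finite presentation.
\end{thm}

For instance, if $X$ is projective over a noetherian scheme $S$ and $\CE$ is any coherent sheaf, then $\QQ$ is a disjoint union of proper derived $S$-schemes. Neither $X$ nor $\CE$ has to be flat over $S$. Separatedness cannot be omitted, since the classical Hilbert functor of a scheme violating the valuative criterion of separatedness is not an algebraic space \cite{LS}.

The proof uses no ambient moduli stack of sheaves. We compute the deformations of a flat flag directly, for an arbitrary morphism $f$. Together with Lurie's criterion, this shows that a classical space of flags extends to a derived one exactly when certain Ext functors commute with infinite products (Theorem~\ref{thm:criterion}). We verify this condition by reducing it to a theorem of Hall \cite{Hall}.

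\subsubsection{Cotangent complex}
The cotangent complex of $\QQ$ need not be perfect, so we describe it without dualising. Let $\pi\colon X\times_S\QQ\to\QQ$ be the projection. To a connective complex $\CF$ and a proper family $\CT$ on $X\times_S\QQ$ we attach a connective complex $\Lambda(\CF,\CT)$ on $\QQ$, characterised by
\[
\Map(\Lambda(\CF,\CT),M)\simeq\Map(\CF,\CT\otimes\pi^*M)\qquad\text{for $M$ connective}.
\]
Its formation commutes with base change, and its dual is $\RlHom_\pi(\CF,\CT)$.

\begin{thm}[Section~\ref{sec:cotangent}]\label{B}
In the situation of Theorem~\ref{A}, let $\CE_{\QQ}=\CT_0\to\CT_1\to\dots\to\CT_l$ be the universal flag, with maps $\psi_i\colon\CT_{i-1}\to\CT_i$. Then
\begin{align*}
\BL_{\QQ/S}&\simeq\Cone\Bigl(\bigoplus_{i=1}^l\Lambda(\CT_{i-1},\CT_i)\longrightarrow\bigoplus_{i=1}^l\Lambda(\CT_i,\CT_i)\Bigr)[-1],\\
\BT_{\QQ/S}&\simeq\Cone\Bigl(\bigoplus_{i=1}^l\RlHom_\pi(\CT_i,\CT_i)\xrightarrow{\ \Upsilon\ }\bigoplus_{i=1}^l\RlHom_\pi(\CT_{i-1},\CT_i)\Bigr).
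\end{align*}
Both maps are induced by the formula $\Upsilon(a)_i=a_i\psi_i-\psi_ia_{i-1}$, where $a_0=0$.
\end{thm}

Thus the formula of \cite[Thm.~B]{MPR} holds on all of $\QQ$, in this generality.

\subsubsection{Obstruction theory}
Restriction to the truncation gives the following.

\begin{thm}[Section~\ref{sec:obstruction}]\label{C}
Let $X\to S$ be a separated morphism, locally of finite type, of locally noetherian algebraic stacks, and let $\CE$ be a coherent sheaf on $X$. Then $Q=\Quot^{[l]}_{X/S}(\CE)$ has a relative obstruction theory
\[
\mathbb E_Q=\Cone\Bigl(\bigoplus_{i=1}^l\Lambda(\CT_{i-1},\CT_i)|_Q\longrightarrow\bigoplus_{i=1}^l\Lambda(\CT_i,\CT_i)|_Q\Bigr)[-1]\longrightarrow\BL_{Q/S}.
\]
\end{thm}

\subsubsection{Hidden smoothness}
Now let $X$ be a proper scheme over an algebraically closed field $\Bbbk$ of any characteristic, and let $\CE$ be a coherent sheaf. Write $\amp(\QQ)$ for the least $a\geqslant0$ such that $\BL_{\QQ}$ is perfect of Tor-amplitude in $[-a,0]$, and put $\amp(\QQ)=\infty$ if there is none.

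The space $\QQ$ is a product over the connected components of $\Supp\CE$. If $\CE$ has length at most $1$, then $\QQ$ is a finite set of reduced points. So the next theorem computes $\amp(\QQ)$ for every triple $(X,\CE,l)$.

\begin{thm}[Section~\ref{sec:amplitude}]\label{D}
Assume that $\CE$ has connected support and is not a sheaf of length at most $1$.
\begin{enumerate}
\item If $\Supp\CE$ contains a singular point $x$ of $X$, then $\amp(\QQ)=\infty$. In fact, $\BL_{\QQ}$ fails to be perfect at some flag with $\CT_1=\dots=\CT_l=\Bbbk(x)$.
\item Otherwise $X$ is smooth of some dimension $d$ near $\Supp\CE$, with canonical bundle $\omega$, and
\[
\amp(\QQ)=\begin{cases}
d&\text{if there is a nonzero $\phi\colon\CE\to\CE\otimes\omega$ with $\phi^{l+1}=0$},\\
d-1&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{thm}

It follows that $\mathbb E_Q$ is a perfect obstruction theory precisely when we are in case (2) and either $d\leqslant1$, or $d=2$ and no such $\phi$ exists. This extends the virtual classes of \cite{MR,MPR} from curves to a large class of sheaves on surfaces (Corollary~\ref{cor:surfaces}).

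Finally, we locate the space of \cite{MPR} inside ours.

\begin{thm}[Section~\ref{sec:perfect}]\label{E}
Assume that $X$ is projective and $\CE$ is perfect.
\begin{enumerate}
\item The functor of \cite{MPR} is an open subscheme $\QQ^{\mathrm{perf}}\subset\QQ$, on which $\BL_{\QQ}$ is perfect. It equals $\QQ$ if and only if $X$ is smooth along $\Supp\CE$.
\item If $X$ is a complete intersection in a projective space, or a local complete intersection with isolated singularities, then $\QQ^{\mathrm{perf}}$ is exactly the locus where $\BL_{\QQ}$ is perfect.
\end{enumerate}
\end{thm}

The conclusion of (2) fails for some local complete intersection curves, and also for some isolated singularities (Example~\ref{ex:ribbon}). We do not give a pointwise description of this locus for arbitrary singularities.

\subsection{Amplifications}
We prove Theorem~\ref{A} for systems of quotients indexed by any finite poset $P$. This covers, for example, the double nested Hilbert schemes of \cite{Monavari}. Theorem~\ref{thm:criterion} also applies to some nonseparated stacks, and it enhances the invariant Hilbert and Quot schemes (Example~\ref{ex:invariant}).

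\subsection{Relation to existing literature}
The case $X=S$ of Theorem~\ref{A} is Jiang's construction of derived Grassmannians and flag schemes \cite{Jiang}. The use of flat almost perfect complexes as families of sheaves is standard. For derived stacks of such objects, under properness and finiteness hypotheses, see Halpern-Leistner--Preygel \cite{HLP} and Porta--Sala \cite{PS}. Those results offer another route to Theorem~\ref{A} in the cases they cover. The classical representability is due to Hall and Rydh, and we use it as an input. For proper morphisms over a noetherian base with a dualising complex, the complexes $\Lambda(\CF,\CT)$ appear in \cite[Thm.~B]{Hall}. Obstruction theories for the ordinary Quot scheme are studied in \cite{Gillam}.

The link between flags and nilpotent Higgs fields goes back, for curves, to Laumon \cite{Laumon}. Perfect obstruction theories on Quot schemes of surfaces are studied by Oprea--Pandharipande \cite{OP}, and Oberdieck--Pandharipande \cite[Thm.~14]{ObP} obtain them for nested Quot schemes on symplectic surfaces. Our proof of Theorem~\ref{D}(1) uses an argument of Levin--Vasconcelos \cite{LV}. The local argument in Theorem~\ref{E}(2) adapts ideas of Avramov--Buchweitz \cite{AB} and Dwyer--Greenlees--Iyengar \cite{DGI} to flags.

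\subsection{Organisation of contents}
Section~\ref{sec:background} recalls what we need from derived geometry and introduces $\Lambda$. Section~\ref{sec:space} proves Theorem~\ref{A}. Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:BC}, and Theorems~\ref{D} and~\ref{E} in Section~\ref{sec:DE}.

\begin{conventions*}
Derived rings are simplicial commutative rings. Gradings are cohomological, so connective objects lie in degrees $\leqslant0$. A derived algebraic stack is a derived Artin stack whose truncation $t_0$ is an ordinary algebraic stack. A morphism is separated if its truncation has proper diagonal. Fibre products, and all functors applied to complexes, are derived. Given $\Spec A\to S$, we write $X_A=X\times_S\Spec A$ and $\CE_A$ for the pullback of $\CE$. For an $A$-module $M$ and a complex $\CT$ on $X_A$, we write $\CT\otimes_AM$ for the tensor product of $\CT$ with the pullback of $M$.
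\end{conventions*}

\section{Derived geometry background}\label{sec:background}

In this section $X\to S$ is any morphism of derived algebraic stacks.

\subsection{Quasicoherent complexes}
For a derived stack $Y$, let $\DD(Y)=\lim_{\Spec B\to Y}\DD(B)$ be its $\infty$-category of quasicoherent complexes. If $Y$ is algebraic, then $\DD(Y)$ is presentable and stable. It has a left and right complete $t$-structure, compatible with filtered colimits, whose heart consists of the quasicoherent sheaves on $t_0Y$. Objects of the heart are called \emph{discrete}. For classical $Y$, the homotopy category of $\DD(Y)$ is the usual $D_{\mathrm{qc}}(Y)$ \cite[\S1]{HRperf}. Pushforward along an affine morphism is $t$-exact and conservative, and satisfies the projection formula.

A connective $A$-module $L$ is \emph{almost perfect} if, for each $n$, the functor $\Map(L,-)$ commutes with filtered colimits in $\DD(A)^{[-n,0]}$. We shall use the usual \emph{fibre criterion}: such an $L$ is perfect of Tor-amplitude in $[-a,0]$ near a point $z$ if and only if $z^*L$ has no cohomology in degrees $<-a$.

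\subsection{Flatness and surjectivity}
A connective complex $\CT$ on $X_A$ is \emph{flat} if $\CT\otimes_AM$ is discrete for every discrete $A$-module $M$. The functor $\CT\otimes_A-$ is then $t$-exact. If $A$ is discrete, flat complexes are just the $A$-flat quasicoherent sheaves on $t_0(X_A)$. A map of connective complexes is \emph{surjective} if it is so on $\CH^0$, or equivalently if its fibre is connective. A map of derived rings is a \emph{thickening} if on $\HH^0$ it is surjective with nilpotent kernel.

\begin{lemma}\label{lem:flat}
For connective complexes on $X_A$, flatness and surjectivity are \'etale local on $A$ and stable under base change $A\to B$. If $A\to B$ is a thickening, both can be checked after base change to $B$.
\end{lemma}

\begin{proof}
Locality follows from faithfully flat descent. For a $B$-module $M$, the complex $\CT\otimes_AM$ is the pushforward of $\CT_B\otimes_BM$, so one is discrete if and only if the other is. If $A\to B$ is a thickening, every discrete $A$-module is a finite iterated extension of discrete $B$-modules. This proves the claims on flatness. For surjectivity, apply right exactness of pullback and the nilpotent Nakayama lemma to the cokernel on $\CH^0$.
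\end{proof}

\subsection{Lurie's criterion}
Let $G$ be a functor from derived rings over $S$ to spaces. It is \emph{nilcomplete} if $G(A)\simeq\lim_nG(\tau^{\geqslant-n}A)$. It is \emph{infinitesimally cohesive} if it preserves the fibre products $A_0\times_{A_{01}}A_1$ in which both maps are thickenings. For $z\in G(A)$ and a connective $A$-module $M$, let $\Def_z(M)$ be the fibre of $G(A\oplus M)\to G(A)$ over $z$. We say that $G$ \emph{has a connective cotangent complex over $S$} if each $\Def_z$ is corepresented by a connective $A$-module, compatibly with base change.

\begin{theorem}[Lurie; {\cite[Thm.~C.0.9]{HAG}}, cf.\ {\cite[Thm.~18.1.0.2]{SAG}}]\label{thm:lurie}
Let $S$ be affine. A derived stack $G$ over $S$ is a derived algebraic space if and only if $t_0G$ is an algebraic space and $G$ is nilcomplete, is infinitesimally cohesive and has a connective cotangent complex over $S$.
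\end{theorem}

This statement involves no finiteness condition. The references use the absolute cotangent complex, but its existence follows from that of the relative one. Indeed, by cohesiveness, the absolute deformation space is the fibre of a natural map $\Map(\BL_S|_A,M)\to\Def_z(M[1])$. So it is corepresented by the cone of a map $\BL_{G/S}|_A[-1]\to\BL_S|_A$.

\subsection{Preduals of Hom complexes}
Fix a finite poset $P$, and put $\DD^P(Y)=\Fun(P,\DD(Y))$. Connectivity, flatness and surjectivity of diagrams are defined termwise. For diagrams, $\Map$, $\RHom$ and $\Ext$ are computed in $\DD^P(Y)$.

\begin{prop}\label{prop:lambda}
Let $\CF,\CT\in\DD^P(X_A)$, with $\CF$ connective and $\CT$ flat. The following are equivalent.
\begin{enumerate}
\item The functor $M\mapsto\Map(\CF,\CT\otimes_AM)$ on $\DD(A)^{\leqslant0}$ is corepresented by a connective $A$-module $\Lambda(\CF,\CT)$.
\item For every $n\geqslant0$, the functor $M\mapsto\Ext^n(\CF,\CT\otimes_AM)$ commutes with products of discrete modules.
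\end{enumerate}
Condition \textup{(2)} depends only on the base change of $(\CF,\CT)$ to $\HH^0(A)$. If it holds, then for every $A\to B$ the module $\Lambda(\CF_B,\CT_B)$ exists and equals $\Lambda(\CF,\CT)\otimes_AB$.
\end{prop}

\begin{proof}
If (1) holds, the functor in (2) is $\pi_0\Map(\Lambda(\CF,\CT),M[n])$, which commutes with products.

Assume (2), and put $H(M)=\RHom(\CF,\CT\otimes_AM)$. For discrete $M$ this complex has no negative cohomology, so $H$ commutes with products of discrete modules. Products in $\DD(A)$ are $t$-exact. By induction on $n$, the exact functor $H$ therefore commutes with products in $\DD(A)^{[-n,0]}$. Flatness and left completeness give
\[
\CT\otimes_AM\simeq\lim_n\,\bigl(\CT\otimes_A\tau^{\geqslant-n}M\bigr).
\]
Hence $H$ commutes with all products of connective modules.

Pullbacks in $\DD(A)^{\leqslant0}$ are obtained by applying $\tau^{\leqslant0}$ to pullbacks in $\DD(A)$. Since $\CF$ is connective and $\CT\otimes_A-$ is $t$-exact, the functor $\Map(\CF,\CT\otimes_A-)$ inverts $\tau^{\leqslant0}M\to M$. So the functor in (1) preserves pullbacks as well as products. It is accessible, hence corepresentable by \cite[Prop.~5.5.2.7]{HTT}.

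The last two assertions follow from the adjunction
\begin{equation}\label{eq:adjunction}
\RHom(\CF,\CT\otimes_AM)\simeq\RHom(\CF_B,\CT_B\otimes_BM),\qquad M\in\DD(B).\qedhere
\end{equation}
\end{proof}

By shifting, the universal map $\CF\to\CT\otimes_A\Lambda(\CF,\CT)$ induces an equivalence
\begin{equation}\label{eq:lambda}
\RHom_A(\Lambda(\CF,\CT),M)\simeq\RHom(\CF,\CT\otimes_AM)
\end{equation}
for every bounded above $M$.

Now let $Z\to S$ be a derived algebraic stack, let $\pi\colon X\times_SZ\to Z$ be the projection, and suppose that $(\CF,\CT)$ satisfies the above conditions over every affine $\Spec A\to Z$. By compatibility with base change, we obtain an object $\Lambda(\CF,\CT)\in\DD(Z)^{\leqslant0}$ and a universal map. For $N\in\DD(Z)$, the latter induces
\[
\Map(\Lambda(\CF,\CT)\otimes N,\OO_Z)\longrightarrow\Map(\CF\otimes\pi^*N,\CT).
\]
This is an equivalence. Indeed, we may assume that $Z=\Spec A$. Both sides take colimits in $N$ to limits, and the case $N=A[n]$ follows from \eqref{eq:lambda}. The right side is represented by the quasicoherent complex $\RlHom_\pi(\CF,\CT)$, so
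\begin{equation}\label{eq:dual}
\Lambda(\CF,\CT)^\vee\simeq\RlHom_\pi(\CF,\CT).
\end{equation}

\section{The derived hyperquot space}\label{sec:space}

\subsection{The classical hyperquot space}
In this subsection $R$ is a discrete ring and $Y$ is a separated classical algebraic stack over $R$.

\begin{definition}[{\cite[\S\S3--4]{HR}}]\label{def:proper}
A quasicoherent sheaf $\CT$ on $Y$ is \emph{intrinsically of finite presentation} if, smooth locally on $Y$, it is a module over an $R$-algebra $B$ which is finitely presented over some polynomial ring $R[x_1,\dots,x_n]\to B$. We call $\CT$ a \emph{proper family} if, in addition, it is $R$-flat and its support is quasicompact and universally closed over $R$.
\end{definition}

If $Y$ is locally of finite presentation over $R$, a proper family is simply a flat, finitely presented sheaf with proper support. We use the following results.

\begin{theorem}[Hall, Rydh]\label{thm:HR}
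Let $\CG$ be a quasicoherent sheaf on $Y$ and $\CT$ a proper family.
\begin{enumerate}
\item The functor $\Quot_{Y/R}(\CG)$ of quotients of $\CG$ which are proper families is a separated algebraic space \cite[Thm.~4.4]{HR}.
\item The functor of homomorphisms $\CG\to\CT$ is an affine $R$-scheme \cite[Thm.~4.2]{HR}.
\item If $Y$ is quasicompact, there is an affine morphism $h\colon Y\to Y_0$ with $Y_0$ separated and of finite presentation over $R$ \cite[Cor.~C]{Rydh23}, \cite[Thm.~C]{Rydh15}. The sheaf $h_*\CT$ is a proper family \cite[Prop.~3.5]{HR}.
\item If $Y$ is locally of finite presentation and $\CF\in\DD(Y)$, then the functor $M\mapsto\Hom(\CF,\CT\otimes_RM)$ on discrete $R$-modules is the cokernel of a map $\Hom_R(N_2,-)\to\Hom_R(N_1,-)$ \cite[Thm.~C]{Hall}.
\end{enumerate}
\end{theorem}

In \cite{HR}, parts (1) and (2) assume that $Y$ is locally of approximation type. This is always true by \cite[Cor.~C]{Rydh23}. That preprint is needed only if $Y$ is not locally of finite presentation and does not have finite diagonal.

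Let $\Quot^P_{Y/R}(\CG)$ be the functor of increasing systems of subsheaves $(\CK_p)_{p\in P}$ of $\CG$ whose quotients $\CT_p$ are proper families. It is the locus in $\prod_p\Quot_{Y/R}(\CG)$ where the maps $\CK_p\to\CT_{p'}$ vanish for $p\leqslant p'$. This locus is closed by Theorem~\ref{thm:HR}(2), so $\Quot^P_{Y/R}(\CG)$ is a separated algebraic space. For $P=\{1<\dots<l\}$ it is $\Quot^{[l]}_{Y/R}(\CG)$.

\begin{lemma}\label{lem:proper}
Let $\CT$ be an $R$-flat quasicoherent sheaf on $Y$.
\begin{enumerate}
\item If $I\subset R$ is a nilpotent ideal and $\CT/I\CT$ is a proper family over $R/I$, then $\CT$ is a proper family.
\item If $\CT$ is a proper family, then $M\mapsto\CT\otimes_RM$ takes products of discrete $R$-modules to products in $\DD(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition on the support is insensitive to nilpotents. Locally, $\CT$ is a $B$-module $T$, and $T/IT$ is finitely presented over some $(R/I)[x_1,\dots,x_n]\to B/IB$. Lift this map to $C=R[x_1,\dots,x_n]\to B$. By the nilpotent Nakayama lemma there is a surjection $C^m\to T$. Let $N$ be its kernel. By flatness, $N/IN$ is the kernel of $(C/IC)^m\to T/IT$, so it is finitely generated. Hence $N$ is finitely generated.

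(2) Let $j\colon U\to Y$ be a quasicompact open substack containing $\Supp\CT$. Zariski descent for the cover by $U$ and $Y\setminus\Supp\CT$ gives $\CT\otimes_RM\simeq j_*(\CT|_U\otimes_RM)$. Since $j_*$ preserves products, we may assume that $Y=U$.

Choose $h$ as in Theorem~\ref{thm:HR}(3). The functor $h_*$ is conservative, preserves products and commutes with $-\otimes_RM$. So we may assume that $Y$ is of finite presentation. By Theorem~\ref{thm:HR}(4), the functor $\Hom(\CF,\CT\otimes_R-)$ then commutes with products for every $\CF\in\DD(Y)$. The Yoneda lemma concludes the proof.
\end{proof}

\subsection{Flags of flat complexes}
Let $X\to S$ be any morphism of derived algebraic stacks, and let $\CE\in\DD(X)^{\leqslant0}$. We regard $\CE$ also as a constant $P$-diagram. For $\Spec A\to S$, let $\FF(A)$ be the space of surjections
\[
q\colon\CE_A\longrightarrow\CT_\bullet\qquad\text{in }\DD^P(X_A)^{\leqslant0}
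\]
with $\CT_\bullet$ flat. By Lemma~\ref{lem:flat} and descent for $\DD(-)$, this defines a derived stack $\FF$ over $S$. We write $\CK_\bullet=\fib(q)$, which is a connective diagram. For $P=\{1<\dots<l\}$, giving $q$ is the same as giving a flag of surjections $\CE_A\to\CT_1\to\dots\to\CT_l$.

\begin{lemma}\label{lem:F}
The stack $\FF$ is nilcomplete and infinitesimally cohesive. For a discrete ring $R$, the space $\FF(R)$ is the set of increasing $P$-indexed systems of quasicoherent subsheaves of $\CH^0(\CE_R)$ with $R$-flat quotients.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, it suffices to prove the first sentence for the functor $A\mapsto\DD(X_A)^{\leqslant0}$ with values in $\infty$-categories. This category is the limit over $m$ of the categories $\DD(X_A)^{[-m,0]}$. The latter does not change when $A$ is replaced by $\tau^{\geqslant-n}A$ with $n\geqslant m$. Nilcompleteness follows.

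Let $A=A_0\times_{A_{01}}A_1$ be a fibre product along thickenings. For $\Spec B\to X_A$, put $B_i=B\otimes_AA_i$. Then $B=B_0\times_{B_{01}}B_1$, and
\[
\DD(B)^{\leqslant0}\simeq\DD(B_0)^{\leqslant0}\times_{\DD(B_{01})^{\leqslant0}}\DD(B_1)^{\leqslant0}
\]
by \cite[Thm.~16.2.0.2]{SAG}. Taking the limit over $B$ gives cohesiveness.

Over a discrete ring $R$, the diagram $\CT_\bullet$ lies in the heart. So $q$ is the same as an epimorphism $\CH^0(\CE_R)\to\CT_\bullet$ in an abelian category. Such an epimorphism is determined, up to unique isomorphism, by its kernel.
\end{proof}

Note that $t_0(X_R)$ and $\CH^0(\CE_R)$ are the classical base changes of $t_0X$ and $\CH^0(\CE)$.

\begin{prop}\label{prop:def}
Let $z=[q\colon\CE_A\to\CT_\bullet]\in\FF(A)$. For connective $A$-modules $M$ there is an equivalence
\[
\Def_z(M)\simeq\Map(\CK_\bullet,\CT_\bullet\otimes_AM),
\]
natural in $(A,z,M)$.
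\end{prop}

\begin{proof}
We omit the bullets. For $N\in\DD^P(X_A)$, let $\Ex(N)$ be the space of factorisations $\CE_A\to\CT'\to\CT$ of $q$ in $\DD^P(X_A)$, equipped with an equivalence $\fib(\CT'\to\CT)\simeq N$. Taking fibres over $\CT$ gives an equivalence $\Ex(N)\simeq\Map(\CK,N)$. Its inverse sends $\CK\to N$ to the pushout $\CE_A\sqcup_{\CK}N$.

Put $A'=A\oplus M$. A point of $\Def_z(M)$ is a map $\CE_{A'}\to\CT'$ with an identification of its reduction to $A$ with $q$. Restricting scalars along $A\to A'$ gives a factorisation
\[
\CE_A\longrightarrow\CT'\longrightarrow\CT'\otimes_{A'}A\simeq\CT .
\]
The fibre of the second arrow is $\CT'\otimes_{A'}M\simeq\CT\otimes_AM$. This defines a natural pointed map
\[
\theta_M\colon\Def_z(M)\longrightarrow\Ex(\CT\otimes_AM)\simeq\Map(\CK,\CT\otimes_AM).
\]

We first show that $\Omega\theta_M$ is an equivalence. Both base points are given by $\CT_{A'}=\CT\oplus(\CT\otimes_AM)$. Let $W$ be the space of maps $\CT\to\CT_{A'}$ in $\DD^P(X_A)$ over $\CT$ and under $\CE_A$. Restriction to the summand $\CT$ maps both loop spaces to $W$, compatibly with $\Omega\theta_M$.

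By adjunction, a point of $W$ extends uniquely to an $A'$-linear endomorphism of $\CT_{A'}$ under $\CE_{A'}$ which reduces to the identity. By the universal property of the direct sum, it also extends uniquely to an $A$-linear endomorphism, over $\CT$ and under $\CE_A$, which is the identity on the fibre $\CT\otimes_AM$. In both cases the endomorphism is invertible, because it induces the identity on $\CT$ and on $\CT\otimes_AM$. So both restriction maps are equivalences, and hence so is $\Omega\theta_M$.

Finally, $A\oplus M=A\times_{A\oplus M[1]}A$. Lemma~\ref{lem:F} then gives $\Def_z(M)\simeq\Omega\Def_z(M[1])$. By naturality $\theta_M\simeq\Omega\theta_{M[1]}$, which is an equivalence.
\end{proof}

\subsection{Representability}
We say that a subfunctor $Q\subset t_0\FF$ is \emph{stable under deformations} if, for each thickening $R'\to R$ of discrete rings over $S$, the preimage of $Q(R)$ in $\FF(R')$ is $Q(R')$. Its \emph{derived extension} is
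\[
\QQ(A)=\FF(A)\times_{\FF(\HH^0(A))}Q(\HH^0(A)).
\]
Clearly $t_0\QQ=Q$.

\begin{theorem}\label{thm:criterion}
Let $X\to S$ be any morphism of derived algebraic stacks, and let $\CE\in\DD(X)^{\leqslant0}$. Suppose that $Q\subset t_0\FF$ is stable under deformations and is representable by algebraic spaces over $t_0S$. The following are equivalent.
\begin{enumerate}
\item The morphism $\QQ\to S$ is representable by derived algebraic spaces.
\item For every discrete ring $R$, every point of $Q(R)$ and every $n\geqslant0$, the functor $\Ext^n(\CK_\bullet,\CT_\bullet\otimes_R-)$ commutes with products of discrete modules.
\end{enumerate}
In this case $\BL_{\QQ/S}\simeq\Lambda(\CK_\bullet,\CT_\bullet)$, for the universal diagrams $\CK_\bullet$ and $\CT_\bullet$.
\end{theorem}

\begin{proof}
We may assume that $S$ is affine. Since $Q$ is an \'etale sheaf, $\QQ$ is a substack of $\FF$. Membership in $\QQ$ can be tested after any thickening. Hence $\QQ$ is nilcomplete and infinitesimally cohesive, and it has the same deformation spaces as $\FF$.

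By Propositions~\ref{prop:def} and~\ref{prop:lambda}, condition (2) holds if and only if all the functors $\Def_z$ are corepresented by connective modules. These modules are then the $\Lambda(\CK_\bullet,\CT_\bullet)$, and they are compatible with base change. Now apply Theorem~\ref{thm:lurie}.
\end{proof}

Assume now that $f\colon X\to S$ is separated. A flat complex $\CT$ on $X_A$ is a \emph{proper family} if the sheaf $\CT\otimes_A\HH^0(A)$ on $t_0(X_A)$ is one. Define
\[
\RQuot^P_{X/S}(\CE)\subset\FF
\]
by requiring every $\CT_p$ to be a proper family. Its formation commutes with base change in $S$. For $P=\{1<\dots<l\}$ it is $\RQuot^{[l]}_{X/S}(\CE)$.

\begin{theorem}\label{thm:rep}
The complex $\Lambda(\CF,\CT)$ exists whenever $\CF$ is connective and $\CT$ is a diagram of proper families. The morphism $\RQuot^P_{X/S}(\CE)\to S$ is representable by separated derived algebraic spaces. Its truncation is $\Quot^P_{t_0X/t_0S}(\CH^0(\CE))$, and its relative cotangent complex is $\Lambda(\CK_\bullet,\CT_\bullet)$.
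\end{theorem}

\begin{proof}
Let $R$ be discrete. Pushforward along $t_0(X_R)\to X_R$ preserves products and commutes with $-\otimes_RM$. Products of diagrams are computed termwise. So, by Lemma~\ref{lem:proper}(2), the functor $\CT\otimes_R-$ takes products of discrete modules to products in $\DD^P(X_R)$. Thus condition (2) of Proposition~\ref{prop:lambda} always holds. This proves the first claim.

By Lemma~\ref{lem:F}, the classical space $Q=\Quot^P_{t_0X/t_0S}(\CH^0(\CE))$ is a subfunctor of $t_0\FF$, and its derived extension is $\RQuot^P_{X/S}(\CE)$. It is representable and separated over $t_0S$. It is stable under deformations by Lemma~\ref{lem:proper}(1). Hence Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{example}\label{ex:invariant}
Let a connected complex reductive group $G$ act on an affine scheme $V$ of finite type. Let $\CE$ be a coherent sheaf on $X=[V/G]$, a stack which is usually not separated. The invariant Quot scheme $Q$ of \cite{AlexeevBrion,Jansou} parametrises quotients $\CT$ whose multiplicity modules are projective of prescribed finite ranks. This condition is stable under deformations. Pushforward along the affine map $X_R\to BG_R$ is conservative and preserves products. Moreover, $\DD(BG_R)$ is a product of copies of $\DD(R)$ indexed by the irreducible representations, and each component of $\CT$ is finite projective. So $\CT\otimes_R-$ preserves products, and Theorem~\ref{thm:criterion} provides a derived enhancement of $Q$.
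\end{example}

\subsection{Finiteness}
The next proposition completes the proof of Theorem~\ref{A}.

\begin{prop}\label{prop:finite}
Assume that $f$ is separated and locally almost of finite presentation, and that $\CE$ is almost perfect. Put $\QQ=\RQuot^P_{X/S}(\CE)$. Then the universal quotients $\CT_p$ and the complex $\BL_{\QQ/S}$ are almost perfect, and $\QQ\to S$ is locally almost of finite presentation.
\end{prop}

\begin{proof}
Let $T$ be the restriction of a proper family on $X_A$ to a smooth chart $\Spec B\to X_A$. Choose a map $C=A[x_1,\dots,x_n]\to B$ which is surjective on $\HH^0$. Then $B$ is obtained from $C$ by attaching finitely many cells in each positive dimension, so it is an almost perfect $C$-module.

The module $T\otimes_C\HH^0(C)=T\otimes_A\HH^0(A)$ is finitely presented over $\HH^0(C)$ and flat over $\HH^0(A)$. By noetherian approximation it has a resolution by finite free $\HH^0(C)$-modules. Hence $T$ is almost perfect over $C$ \cite[Prop.~2.7.3.2]{SAG}. The bar resolution expresses $T$ as a geometric realisation of the connective almost perfect $B$-modules $B\otimes_C\dots\otimes_CB\otimes_CT$. So $T$ is almost perfect over $B$ \cite[Prop.~7.2.4.11]{HA}. It follows that all $\CT_p$ and $\CK_p$ are almost perfect.

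Fix an $A$-point of $\QQ$, and let $M\in\DD(A)^{[-n,0]}$. The space $\Map(\CK_\bullet,\CT_\bullet\otimes_AM)$ is a finite limit of the spaces $\Map(\CK_p,\CT_{p'}\otimes_AM)$ with $p\leqslant p'$. These can be computed on a quasicompact open substack containing the supports of the $\CT_{p'}$. That substack is quasiseparated, so it has a smooth hypercover by derived affine schemes. On each term of the hypercover, the mapping space is $n$-truncated and commutes with filtered colimits in $M$. Totalisations of $n$-truncated spaces commute with filtered colimits. Hence $\Lambda(\CK_\bullet,\CT_\bullet)$ is almost perfect.

Finally, $t_0f$ is locally of finite presentation and $\CH^0(\CE)$ is finitely presented. So $t_0\QQ\to t_0S$ is locally of finite presentation, by the usual limit arguments for the Quot functor. A morphism with this property and with almost perfect cotangent complex is locally almost of finite presentation \cite[\S3.2]{DAG}, cf.\ \cite[Thm.~7.4.3.18]{HA}.
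\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}\label{sec:BC}

From now on $P=\{1<\dots<l\}$ and $\QQ=\RQuot^{[l]}_{X/S}(\CE)$.

\subsection{The cotangent complex}\label{sec:cotangent}
The $\infty$-category $P$ is freely generated by its $l-1$ consecutive arrows. So, for any two diagrams,
\begin{equation}\label{eq:chain}
\RHom(\CF_\bullet,\CG_\bullet)\simeq\fib\Bigl(\bigoplus_{i=1}^l\RHom(\CF_i,\CG_i)\longrightarrow\bigoplus_{i=2}^l\RHom(\CF_{i-1},\CG_i)\Bigr),
\end{equation}
where the map takes the difference of the two composites in each square.

\begin{proof}[Proof of Theorem~\ref{B}]
Fix an $A$-point of $\QQ$ and a bounded above $A$-module $M$. Put $\CG_\bullet=\CT_\bullet\otimes_AM$. Since $1$ is initial in $P$, maps from the constant diagram $\CE_A$ to $\CG_\bullet$ are computed by $\RHom(\CT_0,\CG_1)$. The triangle $\CK_\bullet\to\CE_A\to\CT_\bullet$ therefore gives a triangle
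\begin{equation}\label{eq:triangle}
\RHom(\CT_\bullet,\CG_\bullet)\longrightarrow\RHom(\CT_0,\CG_1)\longrightarrow\RHom(\CK_\bullet,\CG_\bullet),
\end{equation}
whose first map is $(a_i)\mapsto a_1\psi_1$. This is the first component of $\Upsilon$. The other components form the map in \eqref{eq:chain}. Hence
\begin{equation}\label{eq:cone}
\RHom(\CK_\bullet,\CG_\bullet)\simeq\Cone\Bigl(\bigoplus_{i=1}^l\RHom(\CT_i,\CG_i)\xrightarrow{\ \Upsilon\ }\bigoplus_{i=1}^l\RHom(\CT_{i-1},\CG_i)\Bigr).
\end{equation}
By Theorem~\ref{thm:rep} and \eqref{eq:lambda}, each $\RHom$ here is corepresented, as a functor of $M$, by the corresponding $\Lambda$. In particular, the left side is corepresented by $\BL_{\QQ/S}|_A$. The Yoneda lemma for bounded above modules gives the formula for $\BL_{\QQ/S}$ over $A$. All the constructions are natural in the $A$-point, so the formula holds over $\QQ$. Dualising and using \eqref{eq:dual} gives the formula for $\BT_{\QQ/S}$.
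\end{proof}

\subsection{Obstruction theory on the classical hyperquot space}\label{sec:obstruction}

\begin{proof}[Proof of Theorem~\ref{C}]
Under the noetherian hypotheses, $f$ is locally almost of finite presentation and $\CE$ is almost perfect. Let $\iota\colon Q\to\QQ$ be the inclusion of the truncation. Theorem~\ref{B} gives $\mathbb E_Q\simeq\iota^*\BL_{\QQ/S}$. This complex is connective, and it has coherent cohomology by Proposition~\ref{prop:finite}. The cone of $\iota^*\BL_{\QQ/S}\to\BL_{Q/S}$ is $\BL_{Q/\QQ}$, which lies in degrees $\leqslant-2$ \cite[Prop.~1.2]{STV}. So the map is bijective on $\CH^0$ and surjective on $\CH^{-1}$. It is therefore an obstruction theory in the sense of \cite{BF}.
\end{proof}

\section{Proof of Theorems \ref{D} and \ref{E}}\label{sec:DE}

In this section $X$ is a proper scheme over an algebraically closed field $\Bbbk$, and $\CE$ is a coherent sheaf. A point $z\in\QQ(\Bbbk)$ is a chain
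\[
0=\CK_0\subset\CK_1\subset\dots\subset\CK_l\subset\CK_{l+1}=\CE,
\]
with quotients $q_i\colon\CE\to\CT_i=\CE/\CK_i$. Its tangent complex is
\[
\BT_z=(z^*\BL_{\QQ})^\vee=\RHom(\CK_\bullet,\CT_\bullet).
\]
By Proposition~\ref{prop:finite} and the fibre criterion, $\BL_{\QQ}$ is perfect of Tor-amplitude in $[-a,0]$ near $z$ if and only if $\HH^n(\BT_z)=0$ for $n>a$.

\subsection{Quotients of length one}
Let $x\in X$ be a closed point and $R=\OO_{X,x}$. A maximal submodule $N\subset\CE_x$ determines a quotient $\CE\onto\Bbbk(x)$, and hence a flag $z_N$ with $\CT_1=\dots=\CT_l=\Bbbk(x)$. By \eqref{eq:chain},
\begin{equation}\label{eq:point}
\BT_{z_N}\simeq\RHom_R(N,\Bbbk).
\end{equation}
So the top nonzero degree of $\BT_{z_N}$ is the projective dimension of $N$.

\begin{lemma}\label{lem:local}
Let $E$ be a finitely generated $R$-module of length at least $2$, possibly infinite.
\begin{enumerate}
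\item If every maximal submodule of $E$ has finite projective dimension, then $R$ is regular.
\item Some maximal submodule of $E$ is nonzero and has depth at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $V=\Hom_R(E,\Bbbk)$ has dimension at least $2$, and put $n=\depth R+2$. For $0\neq\lambda\in V$, the Auslander--Buchsbaum formula shows that $\ker\lambda$ has projective dimension at most $n-2$. Hence
\[
\lambda^*\colon\Ext_R^n(\Bbbk,\Bbbk)\longrightarrow\Ext^n_R(E,\Bbbk)
\]
is bijective. This map depends linearly on $\lambda$. If the two spaces were nonzero, its determinant would be a homogeneous polynomial of positive degree on $V$ with no nontrivial zero. That is impossible over an algebraically closed field. So $\Ext^n_R(\Bbbk,\Bbbk)=0$, and $R$ is regular.

Otherwise $E$ is cyclic. Then $\fm E\neq0$ has finite projective dimension, where $\fm$ is the maximal ideal. We follow \cite{LV}. Let $(F_\bullet,\partial)$ be the minimal free resolution of $\Bbbk$, and put $B_n=\partial(F_{n+1}\otimes E)$. By minimality, $B_n$ consists of cycles of the subcomplex $F_\bullet\otimes\fm E$. This subcomplex is exact in large degrees. So for $n\gg0$ we have
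\[
B_n\subset\partial(F_{n+1}\otimes\fm E)=\fm B_n,
\]
and thus $B_n=0$. In large degrees, $F_\bullet\otimes\fm E$ is then exact with zero differential. Hence $F_n=0$ for $n\gg0$, and $R$ is regular.

(2) If $\depth E>0$, then $\Hom_R(\Bbbk,E/N)$ injects into $\Ext^1_R(\Bbbk,N)$ for any maximal submodule $N$. So $\depth N\leqslant1$. If $\depth E=0$, choose a submodule $\Bbbk\subset E$. It is proper, so it lies in a maximal submodule, which has depth $0$.
\end{proof}

\subsection{The amplitude of the cotangent complex}\label{sec:amplitude}

\begin{prop}\label{prop:higgs}
Assume that $X$ is smooth of dimension $d$ near $\Supp\CE$. For every $z\in\QQ(\Bbbk)$ we have $\HH^n(\BT_z)=0$ for $n>d$, and
\[
\HH^d(\BT_z)^*\cong\bigl\{\phi\colon\CE\to\CE\otimes\omega\ \big|\ \phi(\CK_i)\subset\CK_{i-1}\otimes\omega\text{ for }1\leqslant i\leqslant l+1\bigr\}.
\]
\end{prop}

\begin{proof}
For coherent sheaves supported in $\Supp\CE$, Serre duality gives $\Ext^n(\CF,\CG)^*\cong\Ext^{d-n}(\CG,\CF\otimes\omega)$. In particular, these groups vanish for $n>d$. By \eqref{eq:cone}, so does $\HH^n(\BT_z)$, and $\HH^d(\BT_z)$ is the cokernel of $\HH^d(\Upsilon)$.

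By duality, $\HH^d(\BT_z)^*$ is therefore the space of tuples $(\phi_i\colon\CT_i\to\CT_{i-1}\otimes\omega)_{1\leqslant i\leqslant l}$ such that
\[
\psi_i\phi_i=\phi_{i+1}\psi_{i+1}\quad(1\leqslant i<l),\qquad\psi_l\phi_l=0.
\]
Given such a tuple, put $\phi=\phi_1q_1$. Induction on $i$ gives $q_{i-1}\phi=\phi_iq_i$ for $1\leqslant i\leqslant l$, and then $q_l\phi=0$. So $\phi$ satisfies the stated conditions and determines the tuple. Conversely, any $\phi$ satisfying these conditions induces maps $\phi_i$ on the quotients, and these satisfy the displayed equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By the assumption on $\CE$, the stalk $\CE_x$ has length at least $2$ at every closed point $x$ of its support. If $X$ is singular at such a point, Lemma~\ref{lem:local}(1) gives a maximal submodule $N$ of infinite projective dimension. By \eqref{eq:point}, the complex $\BT_{z_N}$ is unbounded. This proves (1).

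In case (2), Lemma~\ref{lem:local}(2) and the Auslander--Buchsbaum formula give a maximal submodule of projective dimension at least $d-1$. Together with \eqref{eq:point} and Proposition~\ref{prop:higgs}, this yields $d-1\leqslant\amp(\QQ)\leqslant d$.

Every $\phi$ in Proposition~\ref{prop:higgs} satisfies $\phi^{l+1}=0$. Conversely, a map with $\phi^{l+1}=0$ satisfies the conditions of that proposition for the flag $\CK_i=\ker\phi^i$. So $\HH^d(\BT_z)\neq0$ for some $z$ if and only if there is a nonzero $\phi$ with $\phi^{l+1}=0$. This proves (2). Note that for $d=0$ such a $\phi$ always exists, as $\CE$ is then a vector space of dimension at least $2$.
\end{proof}

\begin{corollary}\label{cor:surfaces}
Let $(X,H)$ be a smooth polarised surface. The obstruction theory $\mathbb E_Q$ is perfect for all $l$ if and only if there is no nonzero nilpotent map $\CE\to\CE\otimes\omega_X$. In that case every connected component of every hyperquot scheme of $\CE$ has a virtual fundamental class. This applies in each of the following cases:
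\begin{enumerate}
\item $\CE$ is torsion free of rank $1$;
\item $\CE$ is torsion free and slope semistable, and $K_X\cdot H<0$;
\item $\CE$ is simple and $\omega_X\cong\OO_X$.
\end{enumerate}
\end{corollary}

\begin{proof}
The criterion follows from Theorem~\ref{D}, and the virtual classes from \cite{BF}. A nonzero map $\CE\to\CE\otimes\omega_X$ is injective in case (1), does not exist in case (2), and is a scalar in case (3).
\end{proof}

\subsection{The locus of perfect quotients}\label{sec:perfect}
We first recall the cohomology operators of a complete intersection. Let $R=O/(f_1,\dots,f_c)$, where $O$ is a regular local ring and the $f_j$ form a regular sequence. Then $R$ is the derived tensor product over $O$ of the rings $R_j=O/(f_j)$.

The derived ring $R_j\otimes_OR_j$ has cohomology $R_j$ in degrees $0$ and $-1$. Truncation therefore gives a triangle of bimodules
\[
R_j\otimes_OR_j\longrightarrow R_j\longrightarrow R_j[2].
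\]
Tensor it over $O$ with the diagonal bimodules $R_i$ for $i\neq j$. We obtain a triangle of $R\otimes_OR$-modules, and hence a triangle of exact endofunctors of $\DD(R)$,
\[
\Phi_j\longrightarrow\id\xrightarrow{\ \chi_j\ }[2],\qquad\text{with}\quad\Phi_1\cdots\Phi_c\simeq R\otimes_O-.
\]
These are natural transformations of $\infty$-functors, so they also act on diagrams.

\begin{lemma}[cf.\ \cite{AB,DGI}]\label{lem:operators}
If every $\chi_j$ is nilpotent on a finitely generated $R$-module $M$, then $M$ is perfect.
\end{lemma}

\begin{proof}
The complexes on which all the $\chi_j$ are nilpotent form a thick subcategory. It is stable under each $\Phi_j$, because $\Phi_jN$ is the fibre of $N\to N[2]$. If $\chi_j^n$ vanishes on $N$, then $N[2n]$ is a summand of the cone of $\chi_j^n$. This cone is an iterated extension of shifts of $\Phi_jN$. So $N$ lies in the thick subcategory generated by $\Phi_jN$. Applying this $c$ times, we find that $M$ lies in the thick subcategory generated by $R\otimes_OM$. This complex is perfect because $O$ is regular.
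\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
(1) A flat perfect complex on $X_A$ is a proper family. So the functor of \cite{MPR} is the subfunctor of $\QQ$ on which all the $\CT_i$ are perfect. The universal $\CT_i$ are almost perfect by Proposition~\ref{prop:finite}. By the fibre criterion, the locus in $X\times\QQ$ where one of them is not perfect is closed, and its formation commutes with base change. Its image in $\QQ$ is closed because $X$ is proper, and $\QQ^{\mathrm{perf}}$ is the complement of this image.

At a point of $\QQ^{\mathrm{perf}}$, the complex $\BT_z$ is bounded by \eqref{eq:cone}. If $X$ is smooth along $\Supp\CE$, then every quotient of $\CE$ is perfect. If $x\in\Supp\CE$ is a singular closed point, then the quotient $\Bbbk(x)$ is not.

(2) Let $z\in\QQ(\Bbbk)$ be a point with $\BT_z$ bounded. Since $\CE$ is perfect, \eqref{eq:triangle} gives
\begin{equation}\label{eq:bounded}
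\Ext^n(\CT_\bullet,\CT_\bullet)=0\qquad\text{for }n\gg0.
\end{equation}
Fix a closed point $x$, and write $R=\OO_{X,x}$ as above. By Lemma~\ref{lem:operators}, it suffices to show that each $\chi_j$ is nilpotent on the diagram of stalks $\CT_{\bullet,x}$.

Suppose that $X$ has isolated singularities. Let $\mathcal C$ be the complex of sheaves obtained from \eqref{eq:chain}, with $\CF_\bullet=\CG_\bullet=\CT_\bullet$, by replacing $\RHom$ with $\RlHom$. For $n\gg0$, the coherent sheaf $\CH^n(\mathcal C)$ is supported on the finite singular locus. The hypercohomology spectral sequence then gives
\[
\Ext^n(\CT_\bullet,\CT_\bullet)\cong\bigoplus_y\CH^n(\mathcal C)_y=\bigoplus_y\Ext^n_{\OO_{X,y}}(\CT_{\bullet,y},\CT_{\bullet,y})\qquad\text{for }n\gg0.
\]
So \eqref{eq:bounded} forces the $\chi_j$ to be nilpotent on $\CT_{\bullet,x}$.

Suppose instead that $X\subset\mathbb P^N$ is a complete intersection of hypersurfaces of degrees $e_1,\dots,e_c$. Carrying out the construction of $\chi_j$ over $\mathbb P^N$ gives natural maps $\CF\to\CF(-e_j)[2]$ for $\CF\in\DD(X)$. Multiply by $s^{e_j}$, where $s$ is a linear form not vanishing at $x$. We obtain a class in $\Ext^2(\CT_\bullet,\CT_\bullet)$ whose stalk at $x$ is $\chi_j$, up to a unit. This class is nilpotent by \eqref{eq:bounded}.
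\end{proof}

\begin{example}\label{ex:ribbon}
Let $C$ be a complex elliptic curve and $L$ a line bundle of degree $0$ and infinite order. Let $\rho\colon X\to C$ be the first infinitesimal neighbourhood of the zero section in the total space of $L$. Then $X$ is a projective local complete intersection curve. The quotient $z=[\OO_X\onto\OO_C]$ is not perfect. Its kernel $\CK$ has the resolution
\[
\cdots\longrightarrow\rho^*L^{-2}\longrightarrow\rho^*L^{-1}\longrightarrow\CK\longrightarrow0,
\]
in which the maps between line bundles vanish on $C$. So the cohomology sheaves of $\RlHom(\CK,\OO_C)$ are $L,L^2,L^3,\dots$. None of them has any cohomology. Hence $\BT_z=0$, and $\BL_{\QQ}$ is perfect at the point $z\notin\QQ^{\mathrm{perf}}$.

For an example with an isolated singularity, let $R$ be a finite local $\Bbbk$-algebra which is not Gorenstein. Take $X=\Spec R$ and $l=1$, and let $z$ be a surjection $R^r\onto\Hom_\Bbbk(R,\Bbbk)$. The target is an injective module which is not perfect. So $\BT_z$ is concentrated in degree $0$, although $z\notin\QQ^{\mathrm{perf}}$.
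\end{example}

\end{document}
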